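# Greedy queens and the golden ratio: a proof without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place a queen in each successive column of an $\mathbb N\times\mathbb N$ board, always on the lowest unattacked square. Ho proved, by a computer exploration of 7014 states, that the queens stay within explicit distances of the lines $y=\phi x$ and $y=x/\phi$. We prove this theorem by hand, with smaller constants. The board is assembled from 56 small configurations, all listed here.

## 1. Introduction

Let $q_n$ be the least $y\ge0$ such that $(n,y)$ shares no row, diagonal or antidiagonal with any $(i,q_i)$, $0\le i<n$. The sequence begins $0,2,4,1,3,8,10,\dots$. A queen is *upper* if $q_n>n$ and *lower* if $q_n<n$. Put $\phi=(1+\sqrt5)/2$.

Dekking, Shallit and Sloane [1, Conjecture 25] conjectured that upper queens satisfy $q_n=n\phi+O(1)$ and lower queens satisfy $q_n=n/\phi+O(1)$. Ho [2, Theorem 1] proved this, with errors less than $5/\phi\approx3.09$ and $4+5/\phi\approx7.09$ respectively. His proof is the only previous one I know. It uses a computer to construct a graph on 2092 words and to check 7014 states built on that graph. We prove the following stronger statement.

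**Theorem.** *For every $n\ge1$,*
$$|q_n-n\phi|<2/\phi\quad\text{if }q_n>n,\qquad\qquad -3.33<q_n-n/\phi<4.57\quad\text{if }q_n<n.$$

With $c=n+1$, it follows that $q_n+1\in[c/\phi-3,\,c/\phi+5]\cup[c\phi-2,\,c\phi+1]$. Knuth [3] observed these ranges for $c\le10^9$. Ho [2, Theorem 2] proved them by a second computation. That computation also gives somewhat tighter constants than ours, which we do not reprove.

**What is new.** We give a finite rewriting dictionary for this problem and prove that it is complete. The proof has three parts:

1. A gluing argument shows that a fixed point of the rewriting describes the greedy queens (Section 2).
2. The dictionary has a fixed point (Sections 3 and 4).
3. A contraction gives the bounds (Section 5).

A finite check remains: each of the 56 entries asks for the greedy placement of at most ten queens. No step relies on a computer or on a cited result.

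**Credit.** The dictionary method is due to Larsson and Wästlund [5], who used it for Maharaja Nim. The authors of [1] asked whether it adapts to this problem. According to [2], Carter proposed a related rewriting approach but left its completeness unproved. The four-digit encoding below is Ho's. Identity (2) is a case of the Lambek–Moser theorem [4], and the final contraction follows the pattern of [5] and [2].

## 2. Gluing small boards

We use words over the digits $0,1,2,3$. The $n$th digit is meant to be at least $2$ when column $n$ has an upper queen, and odd when row $n$ has one.

Let $\rho$ be a word of length $\ell\ge1$ with equally many 0s and 3s. Its digits $\ge2$ occupy positions $c_1<\dots<c_k$, and its even digits occupy positions $v_1<\dots<v_k$, with the same $k=k(\rho)$. We attach a small configuration to $\rho$.

* Its *upper queens* are the squares $(c_j,c_j+j)$.
* Its *box* consists of the squares $(v_j+d,v_j)$ with $1\le j,d\le k$.
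* Its *lower queens* are placed column by column, from left to right. In each column take the lowest box square $(x,y)$, if there is one, that is not attacked by an earlier lower queen and has $x+y\notin\{2c_j+j:1\le j\le k\}$.

Call $\rho$ *closed* if $k$ lower queens are placed. They then use every row and every diagonal of the box. The *image* $\rho'$ is the word of length $\ell+k$ whose $n$th digit is
$$2\,[\text{column $n$ has no lower queen}]+[\text{row $n$ has an upper queen}],$$
where $[\cdot]$ is $1$ for a true statement and $0$ otherwise.

**Proposition 1.** *Let $\rho_1,\rho_2,\dots$ be closed words with*
$$\sigma=\rho_1\rho_2\rho_3\cdots=\rho_1'\rho_2'\rho_3'\cdots.$$
*Let $L_i$ and $K_i$ be the sums of $\ell$ and of $k$ over $\rho_1,\dots,\rho_{i-1}$. Translate the upper queens of $\rho_i$ by $(L_i,L_i+K_i)$ and its lower queens by $(L_i+K_i,L_i)$. Together with $(0,0)$, these are exactly the greedy queens.*

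*Proof.* Let $U(n)$ count the digits $\ge2$ among $\sigma_1,\dots,\sigma_n$. By the first factorization, the upper queens are the squares $(n,n+U(n))$ with $\sigma_n\ge2$, and row $y\ge1$ has a lower queen exactly when $\sigma_y$ is even.

In the second factorization, $\rho_i'$ starts at position $L_i+K_i+1$. So column $n\ge1$ has a lower queen exactly when $\sigma_n\le1$, and row $y$ has an upper queen exactly when $\sigma_y$ is odd. Hence every row and every column has exactly one queen.

The queens of $\rho_i$ use each diagonal with $K_i<|y-x|\le K_{i+1}$ once. They lie on distinct antidiagonals with $2L_i+K_i<x+y\le2L_{i+1}+K_{i+1}$. So no two queens attack each other.

By induction on the column, it remains to show that every square $(n,y)$ below the queen of column $n$ is attacked from the left.

* If $y=0$ or $y=n$, the origin attacks it.
* If $y>n$, then $y-n<U(n)$, so an earlier upper queen lies on its diagonal.
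* If $0<y<n$ and $\sigma_y$ is odd, the upper queen in row $y$ attacks it.

Otherwise its row is used by a lower queen of some $\rho_i$, and its diagonal by a lower queen of some $\rho_j$. If $i<j$, the first of these queens has smaller $x-y$, so it is to the left. If $j<i$, the second is in a lower row, so it is to the left.

If $i=j$, the square lies in the translated box of $\rho_i$ and was rejected there. So it is attacked by an earlier lower queen, or it shares an antidiagonal with an upper queen. In the latter case that queen is to its left, being above the main diagonal. ∎

## 3. The dictionary

Abbreviate eleven words by *letters*:

```
a = 2      Z = 1      P = 30      M = 03      N = 023     O = 0223
X = 0123   T = 01223  W = 02123   V = 021223  Y = 00323
```

The words in the dictionary are called *pieces*. There are nine *short* pieces, with these images:

```
Z -> a     P -> aP     M -> aM      N -> aMM    O -> aMMM
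X -> aNM   W -> aMNM   V -> aMNMM   Y -> aWM
```

The 47 *long* pieces all begin with `a`, and are listed in Table 1. The image of a long piece is obtained by deleting the bars from any of its *cuttings*. The bars are used in Section 4.

For a closed word, let $(v_j+e_j,v_j)$ be the lower queen in row $v_j$. Let $x_1<\dots<x_k$ be the columns of the lower queens, and put $\lambda_j=x_j-v_j-j$. Short pieces have $e_j=j$ and $\lambda_j=0$. Table 1 lists $e_1\dots e_k$, with `t` for $10$. It also lists $\lambda_1\dots\lambda_k$, with `+`, `0`, `-`, `=` for $1,0,-1,-2$.

**Table 1.**

```
    piece       e           lambda      cutting I             cutting II
 1  aP          21          +-          aP|Z|a                aPZa|
 2  aZa         21          +-          aP|M|                 aPM|
 3  aZM         21          +-          aP|N|                 aPN|
 4  aZN         213         +-0         aP|N|M|               aPN|M|
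 5  aZW         2134        +-00        aP|N|N|M|             aPN|N|M|
 6  aaaP        2413        +00-        aP|Z|aZa|Z|a          aPZa|Z|aZa|
 7  aaMa        2413        +00-        aP|Z|aMM              aPZa|M|M|
 8  aaMM        2413        +00-        aP|Z|aMN|             aPZa|M|N|
 9  aaMN        24135       +00-0       aP|Z|aMN|M|           none
10  aaPa        2341        ++--        aP|P|Z|aM             aPP|Z|aM
11  aaPM        2341        ++--        aP|P|Z|aN             aPP|Z|aN
12  aaPN        23415       ++--0       aP|P|Z|aNM            aPP|Z|aNM
13  aaPP        2341        ++0=        aP|P|P|M|a            aPP|P|M|a
14  aaPZa       2341        ++0=        aP|P|P|N|             aPP|P|N|
15  aNaP        25134       +0+--       aP|M|aZM|aZa|         aPM|aZM|aZa|
16  aNaa        25134       +0+--       aP|M|aZM|M|           aPM|aZM|M|
17  aNMa        25134       +0+--       aP|M|aZN|M|           aPM|aZN|M|
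18  aWa         25143       +0+0=       aP|M|aMX|             aPM|aMX|
19  aWM         25143       +0+0=       aP|M|aMT|             aPM|aMT|
20  aMN         2341        ++--        aP|aZW|               aPa|Z|W|
21  aMX         2341        ++0=        aP|aZa|Y|             none
22  aMT         23415       ++0=0       aP|aZa|Y|M|           none
23  aMaP        2341        ++0=        aP|aZa|Z|M|a          aPa|Z|aZM|a
24  aMaaM       23451       ++0--       aP|aZa|Z|M|N|         aPa|Z|aZM|N|
25  aMMaPa      234615      +++---      aP|aZa|aZM|aZa|M|     aPa|Z|aaZMaZaM|
26  aMMaPP      234615      +++---      aP|aZa|aZM|aZa|aZa|   aPa|Z|aaZMaZaa|Z|a
27  aMMaPZa     234615      +++---      aP|aZa|aZM|aZa|aM     aPa|Z|aaZMaZaa|M|
28  aMMaMa      234561      +++0-=      aP|aZa|aZa|Z|W|       aPa|Z|aaZaZW|
29  aMMaMM      234561      +++0-=      aP|aZa|aZa|Z|V|       aPa|Z|aaZaZV|
30  aMMaaPZa    2345671     ++++0==     aP|aZa|aZa|P|Z|M|aN   none

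Lines 31-43: cutting I begins aP|aZa|P| and cutting II begins aPa|Z|aP|.
Both continue as shown.
31  aMaMaa      234561      +++0=-      X|M|
32  aMaMaM      234561      +++0=-      X|N|
33  aMaMaPa     2345671     ++++-=-     aZM|M|aM
34  aMaMaPM     2345671     ++++-=-     aZM|M|aN
35  aMaMaPN     23456718    ++++-=-0    aZM|M|aNM
36  aMaMaPZa    2345671     ++++0==     aZa|Z|M|aN
37  aMaMMaP     2345671     ++++0==     aZa|X|M|a
38  aMaaPZaa    2345671     ++++-=-     P|Z|aNM
39  aMaaPPa     2345671     ++++-=-     P|Z|aMaM
40  aMaaPMa     2345671     ++++--=     P|Z|aW
41  aMaaPNaPP   23456t7189  ++++0-0---  P|P|N|M|M|aZa|aZa|
42  aMaaPNaPZa  23456t7189  ++++0-0---  P|P|N|M|M|aZa|aM
43  aMaaPNaMM   23456t7189  ++++0-0---  P|P|N|M|M|N|N|

Lines 44-47 have a single cutting, called III.
44  aaZMaZaa    234615      +++---      aPPa|aZM|aMM
45  aaZMaZaM    234615      +++---      aPPa|aZM|aMN|
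46  aaZaZW      234156      ++0=00      aPPa|Z|O|N|M|
47  aaZaZV      2341567     ++0=000     aPPa|Z|O|N|M|M|
```

**Lemma 2.** *Every piece is closed, with the stated image, $e$ and $\lambda$. In particular,*
$$-2\le\lambda_j\le1,\qquad -7\le e_j-j\le4. \tag{1}$$

*Proof.* Carry out the placement of Section 2 for each piece. Here are two instances, the second of the largest size.

For `aNaa` $=202322$, the rows are $1,2,3,5,6$. The upper queens have rows $2,5,7,9,11$ and antidiagonals $3,8,11,14,17$. Skipping used rows and diagonals, we reject $(2,1)$, place $(3,1)$ and $(4,3)$, reject $(5,2)$ and $(6,2)$, and place $(7,2),(8,5),(10,6)$. The image is $23003210303=$ `aPMaZMM`.

For line 41, the rows are $1,2,4,5,7,8,9,11,13,15$, and the upper antidiagonals are $3,8,11,14,17,24,27,30,33,38$. The lower queens are
$$(3,1),(5,2),(8,4),(10,5),(12,11),(13,7),(16,9),(18,8),(21,13),(24,15).$$
In every other line, the column $e$ records the outcome in the same way. ∎

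## 4. The dictionary has a fixed point

We build a list of pieces while reading it from left to right. We keep a word called the *carry*, initially empty.

To *read* a piece, append its image to the carry and insert bars as Table 2 prescribes. Each word closed off by a bar is added to the list. What remains after the last bar is the new carry, which we say the piece *leaves*. For example, reading `aZa` with carry `aa` uses cutting I and gives `aaaP|M|`. This adds `aaaP` and `M` to the list and leaves the empty carry.

**Table 2.** A dot means that there is no entry. The symbol `h` stands for any of
`aaP`, `aaM`, `aNa`, `aNM`, `aW`, `aMMaP`, `aMMaM`, `aMaMa`, `aMaaPZa`, `aMaaPM`.

```
carry    Z      P      M        N           long pieces
empty    a      aP|    aM       aMM         I
a        aa     aaP    aaM      aaMM|       II
aM       aMa    aMaP|  aMaM     aMaMM       I
h        ha|    ha|P|  ha|M|    ha|M|M|     I, with an extra bar: ha|P|...
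aa       .      .      .        .           I
aN       aNa    .      .        .           I
aMaMM    .      .      .        .           I
aMaM     aMaMa  .      aMaMaM|  aMaMaM|M|   II, except pieces aa...
aMM      aMMa   aMMaP  aMMaM    aMMaMM|     II, only aP, aaPM, aMaP, aMaM...
aMMa     .      .      .        .           II, only aaaP
aMaaPN   .      .      .        aMaaPNaMM|  II, only pieces aa...

Further entries, as (carry, piece): result
(empty, X):    aNM               (aMa, W):       aMaaM|N|M|
(empty, Y):    aWM|              (aMa, aP):      aMaaPZa
(a, W):        aaMN|M|           (aMa, aZa):     aMaaPM
(a, V):        aaMN|M|M|         (aMa, aZM):     aMaaPN
(aMaMa, O):    aMaMaa|M|M|M|     (aMa, aaZ...):  III
(aMaaPZa, X):  aMaaPZaa|N|M|
```

Every word closed off by these entries is a piece, and every carry they leave is one of those listed.

**Proposition 3.** *There are pieces $\rho_1,\rho_2,\dots$ with $\rho_1\rho_2\cdots=\rho_1'\rho_2'\cdots$.*

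*Proof.* Reading `aP`, `Z`, `aaaP`, `Z`, `aZa` produces the list

`aP|Z|aaaP|Z|aZa|Z|aaaP|M|`,

which begins with these five pieces. We continue by reading this list, and must show that the process never stops.

The list is never exhausted. If it had only $n\ge8$ pieces after $n$ readings, the carry would have $k(\rho_1)+\dots+k(\rho_n)\ge13$ digits. But no carry has more than 10 digits.

Suppose that $\rho_1,\dots,\rho_{n-1}$ have been read. We show that the tables provide for reading $\rho_n$. All of the list so far was produced by the tables, so we can find the possible neighbours of a piece there. Every image begins with `a`. Hence a bar at the end of an image is followed by a long piece, and every short piece appears in the tables together with its predecessor.

The tables show which pieces can leave which carries:

| carry | left only by |
|---|---|
| `a` | `Z`, or a long piece ending in `P` |
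| `aM` | `M` read with empty carry, `aaPa`, `aMaMaPa`, `aMMaPZa`, `aMaaPNaPZa` |
| `aMM` | `N` read with empty carry, `aaMa`, `aaZMaZaa` |
| `aN` | `aaPM`, `aMaMaPM`, `aMaMaPZa`, `aMMaaPZa` |
| `aMaM` | `M` read with carry `aM`, `aMaaPPa` |

Each of the carries `aa`, `aMa`, `aMMa`, `aMaMM`, `aMaaPN` comes from just one entry of Table 2. Write `μ` for any of the five pieces that can leave `aM`. We use four facts.

**(F1)** `Z` and `P` follow only pieces that end in `a` or `P`.

**(F2)** `aaMa` is followed by `P` or `M`. It is formed only from the carry `aaM`. That carry is left by an `M`, which is not followed by `Z`, so row `h` gives the claim.

**(F3)** A cutting that begins `aPa|Z|` adds `π|Z` to the list, where `π` is `aaPa`, `aMaMaPa` or `aMMaPa`. The first two leave `aM` and the third leaves the empty carry. So this `Z` leaves `aMa` or `a`. Row `aMM` does not admit lines 20 and 24–29, so for those lines `π` is not `aMMaPa`, and the `Z` leaves `aMa`.

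**(F4)** An `aZa` that is not preceded by `Z` leaves the empty carry.

**Case 1: $\rho_n$ is `O`, `V`, `W`, `X`, `Y`, or begins with `aaZ`.** Here are all occurrences of these pieces, with the carries that (F3), (F4) and line 39 force.

```
lines           context                          carry before the last piece
21, 22          ...P|aZa|Y                       empty
31-32(I), 37    ...P|aZa|P|X  or  ...P|aZa|X     empty
31-32(II)       π|Z|aP|X                         aMaaPZa or empty
28-29(I)        aZa|aZa|Z|W  or  aZa|aZa|Z|V     a
20(II)          π|Z|W                            aMa
25-29(II)       π|Z|aaZ...                       aMa
46, 47          aMaaPPa|Z|O                      aMaMa
```

Table 2 covers all of these. From now on $\rho_n$ is one of the other pieces. The first four rows of Table 2 admit all of them, and Cases 2–8 treat the remaining carries. Case 9 shows that a missing cutting II is never called for.

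**Case 2: carry `aa`.** Then $\rho_{n-2}$ left `a` and $\rho_{n-1}$ is `Z`. By (F1), $\rho_n$ is not `Z` or `P`. The pair `Z|N` never occurs. The pair `Z|M` occurs only after the pieces `aZa` and `P`, which never leave `a`. So $\rho_n$ is long.

**Case 3: carry `aMa` or `aMaaPN`.** The preceding pieces are `μ|Z` or `μ|Z|aZM` respectively. The pair `μ|Z` occurs only at the start of a cutting II. It is followed there by `aZa`, `W`, `aZM`, `aP` or a piece `aaZ...`, all admitted after `aMa`. The piece `aZM` occurs there only in lines 23 and 24. It is then followed by a piece `aa...` or by `N`, both admitted after `aMaaPN`.

**Case 4: carry `aN`.** The pieces `aaPM` and `aMaMaPM` are formed only in lines 2 and 15–19, and `aMaMaPZa` only in line 1. Each is followed by a long piece. The piece `aMMaaPZa` is formed only in line 6, and is followed by `Z`.

**Case 5: carry `aMaMM`.** The preceding pieces are `μ|N`. This occurs only as `M|N`, in lines 8(II), 24(I) and 43. In the first two, `N` ends the image, so $\rho_n$ is long. In line 43 the context is `P|P|N|M|M|N`. Two consecutive pieces `P` always leave the empty carry. Then `N`, `M`, `M` leave `aMM`, `aMMaM` and the empty carry. So this `M` does not leave `aM`.

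**Case 6: carry `aMaM`.** The piece `aMaaPPa` is followed by `aZM` or `Z` (lines 44–47), and both are admitted. Otherwise the preceding pieces are `μ|M`. By (F1), we need only show that $\rho_n$ does not begin with `aa`.

Such a piece starts from the carry `a`. If that carry ends a cutting `...|M|a` (lines 13, 23, 37), the `M` follows `P`, `Z` or `X`, and none of these is a `μ`. Otherwise that carry is the image of a `Z`. Then `μ|M|` ends the reading of the piece before that `Z`, which ends in `a` or `P`. The only such piece whose reading can end in `μ|M|` is `aaMa`, and (F2) excludes it.

**Case 7: carry `aMM`.** We may assume that $\rho_n$ is long. The pieces `aaMa` and `aaZMaZaa` are followed by short pieces, so $\rho_{n-1}$ is an `N` read with empty carry. Inside an image, `N` is followed only by short pieces. So this `N` ends the image of some piece $\tau$, which is one of

`aZM` (cutting I), `aaMM` (cutting II), `aaPZa`, `aMaaM`, `aMaMaM`, `aMaaPNaMM`.

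Then $\rho_n$ starts with the image of the successor of $\tau$, read with empty carry. By the contexts in Case 1, this successor is not `X` or `Y`.

* If it is `P` or long, then $\rho_n$ is `aP`.
* If it is `M`, the piece after it is not `Z`. So $\rho_n$ is `aMaP` or begins with `aMaM`.
* If it is `Z`, then $\tau$ is `aaPZa` by (F1). The context is `aaPZa|Z|aZa` (line 6), so $\rho_n$ is `aaPM`.

All of these are admitted. It remains to exclude the successor `N`. Only two of the candidates for $\tau$ are ever followed by `N`.

* One is `aZM`, in line 24(II). By (F3) it is read there with carry `aMa`, so cutting I is not used.
* The other is `aMaaM`. Then $\rho_{n-1}$ is the last piece of `...P|aZa|Z|M|N` or of `π|Z|aZM|N`. By (F4) and (F3), it is read with carry `aaM` or `aMaaPN`. This contradicts its being read with empty carry.

**Case 8: carry `aMMa`.** By (F1) and (F2), the preceding pieces are `aaZMaZaa|Z`. They come from cutting II of `aMMaPP`, which leaves `a`. The piece `aMMaPP` is formed only in line 11, where it is followed by `Z`. Reading that `Z` gives the carry `aa`, so the next piece formed is `aaaP`. Thus $\rho_n$ is `aaaP`.

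**Case 9: $\rho_n$ is `aMX`, `aMT`, `aaMN` or `aMMaaPZa`.** We must show that the carry does not call for cutting II. Cases 7 and 8 exclude `aMM` and `aMMa`, which leaves `a`, `aMaM` and `aMaaPN`.

The pieces `aMX` and `aMT` are formed only in lines 18 and 19. By Case 1, `aaMN` is formed only on reading `aZa|Z|W` or `aZa|Z|V`, so it directly follows the image of `aZa` (line 2). For all three, $\rho_{n-1}$ either ends in `PM`, or is an `M` that follows a piece ending in `P`. In the first case it leaves `aN`. In the second it is not read with carry `aM`, so it leaves none of the three carries.

Finally, `aMMaaPZa` is formed only from the carry `aMMa`. As in Case 8, it therefore starts in the image of `aaZMaZaa` (line 44), and follows `aMaaPPa|aZM`. This `aZM` is not preceded by `Z`, so it leaves the empty carry.

Thus $\rho_n$ can always be read. The list is infinite, and by construction its concatenation equals that of its images. ∎

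## 5. Proof of the theorem

By Propositions 1 and 3, the greedy board is glued from pieces. We now use $v_j$, $x_j$, $e_j$ and $\lambda_j=x_j-v_j-j$ for the whole board. So $v_j$ and $x_j$ are the $j$th smallest row and column that contain lower queens, and the queen in row $v_j$ is $(v_j+e_j,v_j)$. Translating $\rho_i$ adds $K_i$ to $j$ and $e_j$, adds $L_i$ to $v_j$, and adds $L_i+K_i$ to $x_j$. Hence (1) holds for every $j\ge1$.

The upper queens are $(c,c+U(c))$, where $U$ counts upper columns. Those with $c<j$ lie below row $j+U(j-1)$, and those with $c\ge j$ lie above it. Every other positive row has a lower queen. Therefore
$$v_j=j+U(j-1). \tag{2}$$

Put $\varepsilon(n)=U(n)-n/\phi$. Then (2) reads $v_j=j\phi+\varepsilon(j-1)-1/\phi$. Since $U(x_j)=x_j-j$,
$$\varepsilon(x_j)=\frac{x_j}{\phi^2}-j=\frac{\varepsilon(j-1)+\lambda_j-1/\phi}{\phi^2}. \tag{3}$$

We claim that
$$-\phi<\varepsilon(n)<2/\phi\qquad(n\ge0). \tag{4}$$
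This holds at $x_0:=0$. Suppose it holds for all $n\le x_{j-1}$, and so at $j-1$. By (1) and (3),
$$-\phi=\frac{-\phi-2-1/\phi}{\phi^2}<\varepsilon(x_j)<\frac{2/\phi+1-1/\phi}{\phi^2}=\frac1\phi .$$
The function $\varepsilon$ rises by $1/\phi^2$ at an upper column and falls by $1/\phi$ at a lower column. So $\varepsilon(x_{j-1})\le\varepsilon(n)\le\varepsilon(x_j)+1/\phi$ for $x_{j-1}\le n<x_j$. This proves (4) for all $n\le x_j$, and completes the induction.

For an upper queen, $q_n-n\phi=\varepsilon(n)=\varepsilon(n-1)+1/\phi^2$. By (4), this lies strictly between $-\phi+1/\phi^2=-2/\phi$ and $2/\phi$.

For a lower queen $(n,q_n)=(v_j+e_j,v_j)$,
$$q_n-\frac n\phi=\frac{v_j}{\phi^2}-\frac{e_j}{\phi}=\frac{\varepsilon(j-1)-1/\phi}{\phi^2}-\frac{e_j-j}{\phi}.$$
By (1) and (4),
$$-3.33<-\frac{\sqrt5}{\phi^2}-\frac4\phi<q_n-\frac n\phi<\frac1{\phi^3}+\frac7\phi<4.57 .$$
This proves the theorem. ∎

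## References

1. F. M. Dekking, J. Shallit and N. J. A. Sloane, *Queens in exile: non-attacking queens on infinite chess boards*, Electron. J. Combin. 27(1) (2020), #P1.52.
2. B. S. Ho, *Greedy queens and the golden ratio*, arXiv:2609.31336 (2026).
3. D. E. Knuth, *The Art of Computer Programming*, Vol. 4B, Addison-Wesley, answer to exercise 7.2.2.1–38.
4. J. Lambek and L. Moser, *Inverse and complementary sequences of natural numbers*, Amer. Math. Monthly 61 (1954), 454–458.
5. U. Larsson and J. Wästlund, *Maharaja Nim: Wythoff's Queen meets the Knight*, arXiv:1207.0765.
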